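\documentclass{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{SA}[theorem]{Standing Assumption}

\newcommand{\1}{\mathds{1}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\usc}{\textit{USC}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}
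\allowdisplaybreaks

\begin{document}

\title[Feller Properties of one-dimensional nonlinear Diffusions]{A Characterization of the Feller Properties \\ of one-dimensional nonlinear Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the sublinear Markovian semigroup of a real-valued diffusion with uncertain drift and volatility. For continuous coefficients of linear growth, we give necessary and sufficient conditions for its \(C_b\), \(C_0\), strong \(\usc_b\) and strong Feller properties. No ellipticity, Lipschitz or convexity assumption is made. The conditions rest on a classification of singular points, which for convex uncertainty sets we express in terms of the coefficients. For Borel coefficients, we find the best possible modulus of continuity of the semigroup when only the largest volatility is bounded away from zero.
\end{abstract}

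\maketitle

\section{Introduction}
A \emph{nonlinear diffusion} describes a continuous process whose local behavior is only known up to a set of alternatives. Given a compact set \(F\) of controls and coefficients \(b \colon F \times \bR \to \bR\) and \(a \colon F \times \bR \to \bR_+\), one considers the set \(\cR(x)\) of all laws of continuous semimartingales that start in \(x\) and whose drift and squared volatility take values in
\[
\Theta(y) := \big\{ (b(f,y), a(f,y)) \colon f \in F \big\}
\]
when the current state is \(y\). The basic example is Peng's \(G\)-Brownian motion \cite{Peng}. By dynamic programming \cite{CN23,ElKT,NVH}, the operators
\begin{equation} \label{eq: semigroup}
T_t(\psi)(x) := \sup_{P \in \cR(x)} E^P\big[\psi(X_t)\big], \quad t \in \bR_+,
\end{equation}
form a sublinear semigroup on the bounded upper semianalytic functions.

The Feller properties of this semigroup are the subject of the main theorem of Criens and Niemann \cite[Theorem~2.19]{CN24}. They assume that \(b\) and \(a\) are continuous and satisfy a linear growth condition, and that \(\Theta\) has convex values. Then \(T_t\) preserves the cone \(\usc_b\) of bounded upper semicontinuous functions. It preserves \(C_b\) if \(b\) and \(\sqrt a\) are locally Lipschitz continuous. If \(a > 0\), it preserves \(C_0\) and, for \(t > 0\), it maps \(\usc_b\) into \(C_b\), which is called the \emph{strong \(\usc_b\)--Feller property}. For bounded and uniformly elliptic coefficients, the image consists of uniformly continuous functions.

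The aim of this article is to find conditions that are also necessary. Let us describe the results.

Write \(a^* := \sup_f a(f,\cdot)\), and let \(b_*\) and \(b^*\) be the smallest and the largest drift. We call a point \(z\) \emph{singular} if \(a^*(z) = 0\) and \(b_*(z) b^*(z) = 0\). For each side of such a point we ask whether \(z\) can be reached from this side, whether this side can be entered from \(z\), and whether the process can be held for a long time near \(z\) on this side. Theorem~\ref{thm: main} shows, under continuity and linear growth alone, that the answers and the set \(\{a^* > 0\}\) determine the Feller properties. For instance,
\begin{quote}
\emph{the strong \(\usc_b\)--Feller property holds if and only if \(\{a^* > 0\}\) is dense and every singular point can be reached from both sides.}
\end{quote}
There are criteria of the same kind for the \(C_b\) and \(C_0\)--Feller properties and for the strong Feller property on bounded Borel functions. The last one is strictly stronger than its \(\usc_b\) version. For convex \(\Theta\), the \(C_b\)--Feller property is also equivalent to lower hemicontinuity of \(x \mapsto \cR(x)\). In particular, ellipticity implies continuity of this correspondence, which answers a question from \cite[Remark~2.27]{CN24}. In the convex case we also translate the classification into analytic tests (Theorem~\ref{thm: tests}).

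Two consequences are easy to state. First, a locally Lipschitz drift implies the \(C_b\)--Feller property for \emph{every} continuous \(a\). Second, without drift, the strong \(\usc_b\)--Feller property holds if and only if, for every \(z\), the function \(|x - z|/a^*(x)\) is integrable near \(z\).

The starting point of the proof is that one diffusive control suffices for smoothing, even for Borel coefficients. If \(a^* \geq \lambda > 0\) and \(b\) takes values in an interval of length \(\kappa\), we obtain
\[
|T_t(\psi)(x) - T_t(\psi)(y)| \leq (\sup \psi - \inf \psi) \Big( \sqrt{\frac{2}{\pi \lambda t}} + \frac{2\kappa}{\lambda} \Big) |x - y|
\]
for all bounded Borel functions \(\psi\). Theorem~\ref{thm: modulus} gives the exact best modulus of continuity for all \(t, \lambda\) and \(\kappa\). This sharpens the uniform statement of \cite{CN24}; for that property we do not give a necessary and sufficient condition. The argument in \cite{CN24} selects an optimal Markov family and then applies linear theory, so it needs the optimal control to be elliptic. We instead let a second, diffusive process run into the path of an arbitrary admissible one.

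We now comment on related work. Smoothing results for uniformly elliptic equations in higher dimensions are given in \cite{CN24b} and, with measurable coefficients, unbounded drift and H\"older estimates for semicontinuous data, in \cite{C24}. Our arguments are one-dimensional and do not cover those settings. Park, Criens and Park \cite{PCP} develop a theory of sublinear semigroups on \(\usc_b\) without uniqueness, and they obtain the \(C_b\)--Feller property from a comparison principle. We are not aware of an earlier characterization of these Feller properties for nonlinear diffusions.

Several of our tools are borrowed. The classification of points is modelled on the linear theory of Feller \cite{Feller} and It\^o and McKean \cite{IM}, see also Cherny and Engelbert \cite{CE}. Running independent processes until they meet is Doeblin's coupling, see \cite{Lindvall}. Gradient bounds by coupling, or by its analytic counterpart, are known for uniformly elliptic linear and nonlinear equations under continuity assumptions on the coefficients \cite{PP,PW,Song}, and sharp moduli of continuity for quasilinear equations appear in \cite{AC}. The analytic tests are a form of the duality of Fleming and Vermes \cite{FV}, which we prove by Krylov's method of shaking the coefficients \cite{Krylov}. The passage from a Feller semigroup to expectations on the path space is studied in general by Criens and Kupper \cite{CK}.

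Section~\ref{sec: results} contains the setting and all statements. The modulus of continuity is established in Section~\ref{sec: coupling}. Section~\ref{sec: hitting} collects facts on hitting times, which are used in Section~\ref{sec: proof main} to prove the characterization. The analytic tests are proved in Section~\ref{sec: proof tests}, and the corollaries and examples in Section~\ref{sec: proof cor}.

\section{Main Results} \label{sec: results}

\subsection{The Setting}
We work in the framework of \cite{CN24}. Let \(\Omega := C(\bR_+;\bR)\) carry the local uniform topology, let \(X\) be the coordinate process, \((\cF_t)_{t \geq 0}\) its raw filtration, and \(\theta_t(\omega) := \omega(t + \cdot)\). Stopping times refer to this filtration. For \(y \in \bR\) and an open interval \(I\), we set
\[
\tau_y := \inf\{t \geq 0 \colon X_t = y\}, \qquad \rho_I := \inf\{t \geq 0 \colon X_t \notin I\}.
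\]
Let \(F\) be a compact Polish space, and let \(b \colon F \times \bR \to \bR\) and \(a \colon F \times \bR \to \bR_+\) be Borel. A probability measure \(P\) on \(\Omega\) belongs to \(\cR(x)\) if, under \(P\), \(X_0 = x\) and \(X\) is a semimartingale for \((\cF_{t+})_{t \geq 0}\) with characteristics \((\int_0^\cdot \beta_s ds, \int_0^\cdot \alpha_s ds)\) such that \((\beta_s,\alpha_s) \in \Theta(X_s)\) holds \((ds \otimes P)\)-a.e. We call such laws \emph{admissible}, and we write \(\cR(K) := \bigcup_{x \in K} \cR(x)\).

\begin{SA} \label{SA}
The graph of \(\Theta\) is Borel, all sets \(\cR(x)\) are nonempty, and there is a constant \(C\) with \(|b(f,x)|^2 + a(f,x) \leq C(1 + x^2)\) on \(F \times \bR\).
\end{SA}

The next two conditions are only in force where we say so.

\begin{condition}[Continuity] \label{cond: cont}
The functions \(b\) and \(a\) are continuous on \(F \times \bR\).
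\end{condition}

\begin{condition}[Convexity] \label{cond: convex}
All values of \(\Theta\) are convex.
\end{condition}

Under Condition~\ref{cond: cont}, only the growth bound in Standing Assumption~\ref{SA} has to be checked. Indeed, the graph is closed, and Skorokhod's existence theorem provides, for each \(f \in F\), a law in \(\cR(x)\) with \((\beta,\alpha) = (b(f,X), a(f,X))\). We say that such a law has the \emph{constant control} \(f\).

We set \(\cE^x(\xi) := \sup_{P \in \cR(x)} E^P[\xi]\), we define \((T_t)_{t \in \bR_+}\) by \eqref{eq: semigroup}, and we put
\[
a^*(x) := \sup_{f \in F} a(f,x), \qquad b^*(x) := \sup_{f \in F} b(f,x), \qquad b_*(x) := \inf_{f \in F} b(f,x).
\]
The symbols \(B_b, \usc_b, C_b\) and \(C_0\) stand for the bounded functions on \(\bR\) that are, respectively, Borel, upper semicontinuous, continuous, and continuous with limit zero at infinity.

\begin{definition}
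The semigroup has the \emph{\(C_b\)--Feller property} if \(T_t(C_b) \subset C_b\), the \emph{\(C_0\)--Feller property} if \(T_t(C_0) \subset C_0\), the \emph{strong \(\usc_b\)--Feller property} if \(T_t(\usc_b) \subset C_b\), and the \emph{strong Feller property} if \(T_t(B_b) \subset C_b\), in each case for all \(t > 0\).
\end{definition}

\subsection{Characterization of the Feller Properties}
The sets of \emph{diffusive} and of \emph{singular} points are
\[
U := \{ z \in \bR \colon a^*(z) > 0\}, \qquad S := \{ z \in \bR \setminus U \colon b_*(z) b^*(z) = 0 \}.
\]
For a sign \(\sigma \in \{+,-\}\) and \(\eps > 0\), we define the one-sided neighborhoods \(I^\sigma_\eps(z)\) by \(I^+_\eps(z) := (z, z+\eps)\) and \(I^-_\eps(z) := (z-\eps, z)\). We allow \(\eps = \infty\).

\begin{definition} \label{def: classification}
A point \(z \in \bR\) is called
\begin{enumerate}
\item[\textup{(a)}] \emph{\(\sigma\)-accessible} if \(P(\tau_z < \infty) > 0\) for some \(x \in I^\sigma_\infty(z)\) and \(P \in \cR(x)\);
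\item[\textup{(b)}] a \emph{\(\sigma\)-entrance} if \(P(\tau_x < \infty) > 0\) for some \(x \in I^\sigma_\infty(z)\) and \(P \in \cR(z)\);
\item[\textup{(c)}] \emph{\(\sigma\)-holding} if \(\sup_{P \in \cR(I)} E^P[\rho_I] = \infty\) for every interval \(I = I^\sigma_\eps(z)\), \(\eps > 0\).
\end{enumerate}
\end{definition}

In contrast to Feller's terminology, an entrance may also be accessible. The following is our main result.

\begin{theorem} \label{thm: main}
Suppose that Condition~\ref{cond: cont} holds.
\begin{enumerate}
\item[\textup{(i)}] The following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] \((T_t)_{t \in \bR_+}\) has the \(C_b\)--Feller property.
\item[\textup{(b)}] \((T_t)_{t \in \bR_+}\) has the \(C_0\)--Feller property.
\item[\textup{(c)}] The map \(x \mapsto \cE^x(\xi)\) is continuous for every bounded continuous \(\xi \colon \Omega \to \bR\).
\item[\textup{(d)}] For all \(z \in S\) and \(\sigma \in \{+,-\}\): if \(z\) is not \(\sigma\)-accessible, then \(z\) is \(\sigma\)-holding and not a \((-\sigma)\)-entrance.
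\end{enumerate}
Under Condition~\ref{cond: convex}, they are also equivalent to:
\begin{enumerate}
\item[\textup{(e)}] The correspondence \(x \mapsto \cR(x)\) is lower hemicontinuous.
\end{enumerate}
\item[\textup{(ii)}] The strong \(\usc_b\)--Feller property holds if and only if \(U\) is dense in \(\bR\) and every \(z \in S\) is \(\sigma\)-accessible for both signs \(\sigma\).
\item[\textup{(iii)}] The strong Feller property holds if and only if the conditions in \textup{(ii)} hold and, for both signs \(\sigma\), every \(\sigma\)-holding point of \(S\) is a \(\sigma\)-entrance. In this case, the family \(\{T_t(\psi) \colon \psi \in B_b, |\psi| \leq 1\}\) is equicontinuous for every \(t > 0\).
\end{enumerate}
\end{theorem}

If \(a^* > 0\), and in particular in the elliptic case of \cite[Theorem~2.19~(iii)]{CN24}, then \(U = \bR\) and \(S = \emptyset\), so that all four Feller properties hold.

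\subsection{The optimal Modulus of Continuity}
The next theorem uses Standing Assumption~\ref{SA} only. Write \(\osc(\psi) := \sup \psi - \inf \psi\), and let \(\cN\) be the standard normal distribution function. For \(\lambda > 0\) and \(\kappa \geq 0\), define
\[
\Phi_{\lambda,\kappa}(t,r) := \cN\Big( \frac{\kappa t + r}{\sqrt{\lambda t}} \Big) - e^{-2\kappa r/\lambda} \, \cN\Big( \frac{\kappa t - r}{\sqrt{\lambda t}} \Big), \quad t > 0, \ r \geq 0.
\]
This is the probability that \(r + \kappa s + \sqrt\lambda W_s\), where \(W\) is a Brownian motion, stays positive for \(s \leq t\).

\begin{theorem} \label{thm: modulus}
\quad
\begin{enumerate}
\item[\textup{(i)}] Let \(I\) be an open interval with \(\inf_I a^* > 0\), let \(K \subset I\) be compact and let \(0 < t_0 < t_1\). There is a constant \(C\) such that, for all \(\psi \in B_b\), \(x,y \in K\) and \(t,t' \in [t_0,t_1]\),
\[
|T_t(\psi)(x) - T_{t'}(\psi)(y)| \leq C \osc(\psi) \big( |x-y| + |t-t'|^{1/2} \big).
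\]
\item[\textup{(ii)}] Suppose that \(a^* \geq \lambda > 0\) and \(\sup b - \inf b \leq \kappa < \infty\). Then, for all \(\psi \in B_b\), \(t > 0\) and \(x,y \in \bR\),
\begin{equation} \label{eq: sharp}
|T_t(\psi)(x) - T_t(\psi)(y)| \leq \osc(\psi) \, \Phi_{\lambda,\kappa}(t, |x-y|).
\end{equation}
Moreover, \(\Phi_{\lambda,\kappa}(t,r) \leq (\sqrt{2/(\pi\lambda t)} + 2\kappa/\lambda) \, r\).
\item[\textup{(iii)}] Let \(F = [0,1]\), \(b(f,x) = -\kappa f\), \(a(f,x) = \lambda f\) and \(\psi = \1_{[0,\infty)}\). Then equality holds in \eqref{eq: sharp} for \(x = 0\), all \(y \leq 0\) and all \(t > 0\).
\end{enumerate}
\end{theorem}

\begin{remark}
Part (ii) contains \cite[Theorem~2.19~(iv)]{CN24}. The model in (iii) has bounded coefficients and satisfies the Conditions~\ref{cond: cont} and \ref{cond: convex}. There, \(T_t(\psi)\) has a kink at zero, so Lipschitz continuity cannot be improved to differentiability. For \(\kappa = 0\) the model is a degenerate \(G\)-Brownian motion, whose capacities were computed by Li and Li \cite{LL}.

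The theorem fails in the plane. If the drift is zero and the diffusion matrix ranges over \(f \cdot \operatorname{Id}\), \(f \in [0,1]\), then all admissible processes are time-changed planar Brownian motions. As these do not hit points, \(T_t(\1_{\{0\}}) = \1_{\{0\}}\).
\end{remark}

\subsection{Analytic Tests}
Under the hypotheses of \cite[Theorem~2.19]{CN24}, Definition~\ref{def: classification} can be stated without reference to \(\cR\). For \(\phi \in C^2(\bR)\), set
\[
G\phi(x) := \sup_{f \in F} \big\{ b(f,x) \phi'(x) + \tfrac12 a(f,x) \phi''(x) \big\}.
\]
Let \(\cQ\) be the set of all locally Lipschitz functions \(q \colon \bR \to \bR\) that satisfy the Riccati inequality
\[
\sup_{f \in F} \big\{ b(f,x) q(x) + \tfrac12 a(f,x) (q'(x) + q(x)^2) \big\} \leq 1 \quad \text{for a.e. } x \in \bR.
\]
It contains zero. We define lower semicontinuous functions \(p^+, p^- \colon \bR \to [0,\infty]\) by
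\[
p^+(x) := \sup_{q \in \cQ} q(x), \qquad p^-(x) := - \inf_{q \in \cQ} q(x).
\]

\begin{theorem} \label{thm: tests}
Suppose that the Conditions~\ref{cond: cont} and \ref{cond: convex} hold. Then, for all \(x < y\),
\begin{equation} \label{eq: duality}
\cE^x(e^{-\tau_y}) = \exp\Big( - \int_x^y p^+(v) dv \Big), \qquad \cE^y(e^{-\tau_x}) = \exp\Big( - \int_x^y p^-(v) dv \Big).
\end{equation}
Moreover, a point \(z\) is
\begin{enumerate}
\item[\textup{(a)}] \(\sigma\)-accessible if and only if \(p^{-\sigma}\) is integrable on \(I^\sigma_\eps(z)\) for some \(\eps > 0\);
\item[\textup{(b)}] a \(\sigma\)-entrance if and only if \(p^{\sigma}\) is integrable on \(I^\sigma_\eps(z)\) for some \(\eps > 0\);
\item[\textup{(c)}] not \(\sigma\)-holding if and only if there are \(\eps, M > 0\) such that each compact set \(K \subset I^\sigma_\eps(z)\) admits a function \(\phi \in C^2(\bR)\) with \(|\phi| \leq M\) and \(G\phi \leq -1\) on \(K\).
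\end{enumerate}
\end{theorem}

\subsection{Consequences and Examples}
The first corollary removes the Lipschitz condition on \(\sqrt a\) and the convexity assumption from \cite[Theorem~2.19~(ii)]{CN24}. The drift only has to be regular at singular points.

\begin{corollary} \label{cor: drift}
Suppose that Condition~\ref{cond: cont} holds and that, for every \(z \in S\),
\[
\limsup_{x \to z} \, \sup_{f \in F} \frac{|b(f,x) - b(f,z)|}{|x-z|} < \infty.
\]
Then \((T_t)_{t \in \bR_+}\) has the \(C_b\) and the \(C_0\)--Feller property.
\end{corollary}

\begin{corollary} \label{cor: no drift}
Suppose that Condition~\ref{cond: cont} holds and that \(b \equiv 0\). Then \((T_t)_{t \in \bR_+}\) has the strong \(\usc_b\)--Feller property if and only if, for every \(z \in \bR\), there is an \(\eps > 0\) such that
\[
\int_{z-\eps}^{z+\eps} \frac{|x-z|}{a^*(x)} \, dx < \infty, \qquad \text{where } 1/0 := \infty.
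\]
\end{corollary}

\begin{example} \label{ex}
\quad
\begin{enumerate}
\item[(a)] Let \(F = [0,1]\), \(b \equiv 0\) and \(a(f,x) = f \, (|x|^\gamma \wedge 1)\) with \(\gamma > 0\). The \(C_b\)--Feller property holds for all \(\gamma\), the strong \(\usc_b\)--Feller property holds exactly for \(\gamma < 2\), and the strong Feller property holds exactly for \(\gamma < 1\).
\item[(b)] Let \(F = [c,1]\) with \(0 \leq c \leq 1\), \(a \equiv 0\) and \(b(f,x) = f \sqrt{|x|}\). The \(C_b\)--Feller property holds exactly for \(c = 0\).
\item[(c)] Assume Condition~\ref{cond: cont} and \(b > 0\). The \(C_b\)--Feller property always holds. The strong Feller property holds if and only if \(U\) is dense, which allows \(U\) to have arbitrarily small Lebesgue measure.
\end{enumerate}
\end{example}

\section{Smoothing by Coupling: Proof of Theorem~\ref{thm: modulus}} \label{sec: coupling}

\subsection{Preparations}
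We use four known facts. None of them requires continuity or convexity.

\begin{enumerate}
\item[(F1)] \emph{Moments} (\cite[Lemma~3.7]{CN24}). For a bounded set \(K\) and \(T, m > 0\), there is a \(C\) such that \(E^P[|X_t - X_s|^m] \leq C|t-s|^{m/2}\) for all \(P \in \cR(K)\) and \(s,t \leq T\). In particular, \(\cR(K)\) is tight.
\item[(F2)] \emph{Conditioning} (\cite[Lemmata~5.4 and 5.11]{CN24}). Let \(P\) be admissible and let \(\tau\) be a stopping time. Almost surely on \(\{\tau < \infty\}\), the conditional law of \(X_{\tau + \cdot}\) given \(\cF_\tau\) belongs to \(\cR(X_\tau)\).
\item[(F3)] \emph{Concatenation} (cf. \cite[Theorem~6.1.2]{SV}). Suppose that \(P\) meets the requirements for \(\cR(x)\) up to a stopping time \(\tau\), and that \(X_\tau\) takes finitely many values \(y\) on \(\{\tau < \infty\}\). Following \(P\) until \(\tau\) and then restarting with given laws \(Q_y \in \cR(y)\) yields a law in \(\cR(x)\).
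\item[(F4)] \emph{Dynamic programming} (\cite[Theorem~3.1]{CN23}, see also \cite[Proposition~2.7]{CN24}). Let \(\xi \colon \Omega \to \bR\) be bounded and Borel, and let \(\omega \oplus_s \omega'\) be the path that follows \(\omega\) until time \(s\) and then has the increments of \(\omega'\). The function \(V(s,\omega) := \cE^{\omega(s)}(\xi(\omega \oplus_s X))\) is upper semianalytic, and \(\cE^x(\xi) = \cE^x(V(\tau,X))\) for every finite stopping time \(\tau\).
\end{enumerate}

Let \(K\) be bounded. Applying It\^o's formula to \((X - X_0)^2\) until \(|X - X_0|\) reaches \(\eta\), we find a constant \(C\) such that, for all \(P \in \cR(K)\), \(\eta \in (0,1]\) and bounded stopping times \(\tau\),
\begin{equation} \label{eq: displacement}
P\Big( \sup_{s \leq \tau} |X_s - X_0| \geq \eta \Big) \leq C \eta^{-2} E^P[\tau].
\end{equation}

Since \(T_t\) is positively homogeneous and commutes with the addition of constants, we adopt the following convention for the rest of the paper:
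\[
\psi \colon \bR \to [0,1] \text{ is Borel}, \qquad u(t,x) := T_t(\psi)(x).
\]
By (F4) and (F2), \(u\) is universally measurable and, for every stopping time \(\tau \leq t\),
\begin{align}
u(t,x) &= \sup_{P \in \cR(x)} E^P\big[ u(t - \tau, X_\tau) \big], \label{eq: DPP} \\
E^P\big[ \psi(X_t) \mid \cF_\tau \big] &\leq u(t-\tau, X_\tau) \quad \text{a.s. for every admissible } P. \label{eq: cond}
\end{align}

The next lemma compares two paths at equal remaining times. We write \((X,Y)\) for the coordinate process on \(\Omega \times \Omega\).

\begin{lemma} \label{lem: coupling}
Let \(t,t' > 0\), \(m := t \wedge t'\), \(P \in \cR(x)\) and \(Q \in \cR(y)\). Define
\[
\mu := \inf\{ s \geq 0 \colon X_{t-m+s} = Y_{t'-m+s} \}.
\]
Then \(E^P[\psi(X_t)] \leq u(t',y) + (P \otimes Q)(\mu > m)\).
\end{lemma}
\begin{proof}
Set \(\nu := \mu \wedge m\). For each fixed path of \(Y\), the time \(t - m + \nu\) is a stopping time for \(X\), and it is bounded by \(t\). Hence, \eqref{eq: cond} and Fubini's theorem give
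\[
E^P[\psi(X_t)] \leq E^{P \otimes Q}\big[ u(m - \nu, X_{t-m+\nu}) \big].
\]
Fixing the path of \(X\) instead and using \eqref{eq: DPP}, we get
\[
u(t',y) \geq E^{P \otimes Q}\big[ u(m - \nu, Y_{t'-m+\nu}) \big].
\]
The two integrands take values in \([0,1]\) and agree on \(\{\mu \leq m\}\).
\end{proof}

\begin{lemma} \label{lem: diffusive law}
Let \(I\) be an open interval, \(y \in I\) and \(0 < \lambda < \inf_I a^*\). There is a \(Q \in \cR(y)\) under which \(\alpha \geq \lambda\) before \(\rho_I\).
\end{lemma}
\begin{proof}
By the Jankov--von Neumann theorem, there is a Lebesgue measurable selection \((\bar b, \bar a)\) of \(\Theta\) on \(I\) with \(\bar a > \lambda\). Setting it equal to \((0,\lambda)\) outside \(I\) and on a suitable Borel null set makes it Borel. The equation \(dY = \bar b(Y) dt + \sqrt{\bar a}(Y) dW\), \(Y_0 = y\), has a weak solution by \cite[Theorem~5.5.15]{KS}, and the growth bound excludes explosion. By the occupation times formula, \(Y\) spends no time in the null set. So its law meets the requirements for \(\cR(y)\) up to \(\rho_I\), and (F3) applies.
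\end{proof}

\subsection{Proof of Theorem~\ref{thm: modulus}}
(i). We may assume that \(I\) is bounded. Fix \(0 < \lambda < \inf_I a^*\) and \(\delta \in (0,1]\) with \(K + [-\delta,\delta] \subset I\). Take any \(P \in \cR(x)\), and take \(Q \in \cR(y)\) from Lemma~\ref{lem: diffusive law}. We work under \(P \otimes Q\) with the notation of Lemma~\ref{lem: coupling}. Let \(\rho\) be the exit time of \(Y\) from \((y-\delta,y+\delta)\), and set
\begin{align*}
D_s &:= |X_{t-m+s} - Y_{t'-m+s}|, \qquad Z_s := Y_{(t'-m+s) \wedge \rho} - y, \\
\zeta &:= \mu \wedge m \wedge \inf\{ s \geq 0 \colon D_s \geq 1 \text{ or } |Z_s| = \delta \}.
\end{align*}
Let \(M\) bound \(|b|\) and \(a\) within distance one of \(I\). As \(X\) and \(Y\) are independent, before \(\zeta\) the process \(D\) has drift at most \(2M\) and squared volatility at least \(\lambda\). With \(k := (4M+2)/\lambda\), the drift of \(1 - e^{-kD}\) is then at most \((2Mk - \lambda k^2/2) e^{-kD} \leq -k e^{-k}\). The drift of \(s/m + Z_s^2/\delta^2\) is at most \(1/t_0 + 3M/\delta^2\). Thus, for some \(A \geq 1/(1 - e^{-k})\) that depends only on \(M, \lambda, \delta\) and \(t_0\), the process
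\[
L_s := A (1 - e^{-kD_s}) + s/m + Z_s^2/\delta^2,
\]
stopped at \(\zeta\), is a bounded nonnegative supermartingale. On \(\{\mu > m\}\) we have \(L_\zeta \geq 1\). Using (F1),
\[
(P \otimes Q)(\mu > m) \leq A k \, E^{P \otimes Q}[D_0] + 3M\delta^{-2} |t-t'| \leq C \big( |x-y| + |t-t'|^{1/2} \big).
\]
Now apply Lemma~\ref{lem: coupling}, take the supremum over \(P\), and exchange \((t,x)\) and \((t',y)\).

\smallskip
(ii). Take \(\lambda' \in (0,\lambda)\) and write \(\Phi := \Phi_{\lambda',\kappa}\). This function satisfies
\begin{equation} \label{eq: Phi}
\partial_t \Phi = \kappa \, \partial_r \Phi + \tfrac12 \lambda' \partial_r^2 \Phi, \qquad \partial_t \Phi \leq 0 \leq \partial_r \Phi, \qquad \Phi(t,0) = 0.
\end{equation}
In particular, \(\partial_r^2 \Phi \leq 0\). Take any \(P \in \cR(x)\), and take \(Q \in \cR(y)\) with \(\alpha \geq \lambda'\) from Lemma~\ref{lem: diffusive law}. Let \(t' = t\). Before \(\mu\), the process \(D = |X - Y|\) has drift at most \(\kappa\) and squared volatility at least \(\lambda'\). So \(\Phi(t-s, D_s)\), \(s < t\), stopped at \(\mu\), is a nonnegative supermartingale. On \(\{\mu > t\}\) it tends to one as \(s \nearrow t\). Fatou's lemma gives \((P \otimes Q)(\mu > t) \leq \Phi(t,|x-y|)\). Lemma~\ref{lem: coupling} and the limit \(\lambda' \nearrow \lambda\) prove \eqref{eq: sharp}. The second claim follows from concavity in \(r\) and
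\[
\partial_r \Phi_{\lambda,\kappa}(t,0) = \frac{2}{\sqrt{\lambda t}} \, \cN'\big(\kappa \sqrt{t/\lambda}\,\big) + \frac{2\kappa}{\lambda} \, \cN\big(\kappa \sqrt{t/\lambda}\,\big) \leq \sqrt{\frac{2}{\pi\lambda t}} + \frac{2\kappa}{\lambda}.
\]

(iii). Constant paths are admissible, so \(u(t,\cdot) = 1\) on \([0,\infty)\). Let \(r > 0\), \(P \in \cR(-r)\), \(\eps > 0\) and \(\Phi := \Phi_{\lambda,\kappa}\). The process \(-X\) has differential characteristics \((\kappa f_s, \lambda f_s)\) with \(f_s \in [0,1]\). By \eqref{eq: Phi} with \(\lambda' = \lambda\), the drift of \(\Phi(t+\eps-s, -X_s)\) before \(t \wedge \tau_0\) equals \((f_s - 1) \partial_t \Phi \geq 0\). Hence,
\[
\Phi(t+\eps,r) \leq P(\tau_0 > t) \leq 1 - E^P[\psi(X_t)].
\]
Letting \(\eps \searrow 0\), we get \(u(t,0) - u(t,-r) \geq \Phi(t,r)\). \qed

\section{Hitting Times} \label{sec: hitting}
From now on, Condition~\ref{cond: cont} is in force. We state the lemmata of this section for one direction and also use their mirror images. Define
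\[
h(x,y) := \sup_{P \in \cR(x)} E^P\big[e^{-\tau_y}\big], \qquad g(x,y) := \inf_{P \in \cR(x)} E^P\big[e^{-\tau_y}\big].
\]
If \(y\) lies between \(x\) and \(z\), then \(\tau_z = \tau_y + \tau_z \circ \theta_{\tau_y}\) for paths that start in \(x\). By (F2),
\begin{equation} \label{eq: sandwich}
E^P[e^{-\tau_y}] \, g(y,z) \leq E^P[e^{-\tau_z}] \leq E^P[e^{-\tau_y}] \, h(y,z), \quad P \in \cR(x).
\end{equation}
Together with (F3), this gives
\begin{equation} \label{eq: mult}
h(x,z) = h(x,y) h(y,z), \qquad g(x,z) = g(x,y) g(y,z).
\end{equation}

\subsection{Zero-One Laws}

\begin{lemma} \label{lem: access}
Let \(y > z\). If \(h(y,z) > 0\), then \(h(x,z) \to 1\) as \(x \searrow z\). The same holds with \(g\) in place of \(h\).
\end{lemma}
\begin{proof}
For paths that start in \(y\), we have \(\tau_x \nearrow \tau_z\) as \(x \searrow z\). If \(P \in \cR(y)\) satisfies \(E^P[e^{-\tau_z}] > 0\), then \eqref{eq: sandwich} yields \(h(x,z) \geq E^P[e^{-\tau_z}]/E^P[e^{-\tau_x}] \to 1\). Further, exchanging two infima shows that \(g(y,x) \searrow g(y,z)\). If \(g(y,z) > 0\), then \(g(x,z) = g(y,z)/g(y,x) \to 1\).
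\end{proof}

Without convexity, limits of admissible laws need not be admissible. For this reason, the next proof constructs a law by hand.

\begin{lemma} \label{lem: entrance}
If \(z\) is a \(+\)-entrance, then \(h(z,x) \to 1\) as \(x \searrow z\). Otherwise, \(h(x,y) \to 0\) as \(x \searrow z\), for every \(y > z\).
\end{lemma}
\begin{proof}
By \eqref{eq: mult}, the limit \(c(y) := \lim_{x \searrow z} h(x,y)\) exists and is at least \(h(z,y)\). Both claims follow once we show that \(c(y) > 0\) for some \(y > z\) implies \(h(z,x) \to 1\) as \(x \searrow z\).

Choose \(y = x_0 > x_1 > \cdots\) with limit \(z\). Then \(\prod_{k \geq 1} h(x_k, x_{k-1}) = c(y) > 0\). Hence, there are independent processes \(X^k\) with laws \(P_k \in \cR(x_k)\), \(k \geq 0\), whose passage times \(\ell_k := \tau_{x_{k-1}}(X^k)\) satisfy
\[
\sum_{k \geq 1} E[\ell_k \wedge 1] \leq 2 \sum_{k \geq 1} E\big[1 - e^{-\ell_k}\big] < \infty.
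\]
Put \(\ell_0 := \infty\) and \(R_k := \sum_{j > k} \ell_j\). Almost surely, \(R_k\) is finite for large \(k\) and decreases to zero. By \eqref{eq: displacement} and the Borel--Cantelli lemma, also \(\sup_{s \leq \ell_k} |X^k_s - x_k| \to 0\) a.s. Therefore,
\[
Y_0 := z, \qquad Y_{R_k + s} := X^k_s \quad \text{for } 0 \leq s < \ell_k \text{ and } R_k < \infty,
\]
defines a continuous process on \(\bR_+\), and \(\tau_{x_k}(Y) = R_k\). Let \(P\) be its law.

We check that \(P \in \cR(z)\). Write \(t_k := \tau_{x_k}\) and \(t_{-1} := \infty\). Let \((\beta^k,\alpha^k)\) be predictable differential characteristics of \(P_k\), and set \((\beta_s,\alpha_s) := (\beta^k_{s - t_k}, \alpha^k_{s - t_k})(\theta_{t_k} X)\) for \(t_k < s \leq t_{k-1}\). Under \(P\), given \(\cF_{t_k}\) and on \(\{t_k < \infty\}\), the piece of \(X\) between \(t_k\) and \(t_{k-1}\) has the law of \(X^k\) stopped at \(\ell_k\). Thus, \((\beta,\alpha) \in \Theta(X)\) a.e. For the same reason, if \(\phi \in C_c^\infty(\bR)\) and
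\[
N := \phi(X) - \int_0^\cdot \big( \beta_s \phi'(X_s) + \tfrac12 \alpha_s \phi''(X_s) \big) ds,
\]
then each \(N_{\cdot \wedge t_{k-1}} - N_{\cdot \wedge t_k}\) is a \(P\)-martingale. Summing, so is \(N - N_{\cdot \wedge t_k}\). As \(t_k \to 0\) and \(N\) is bounded on bounded time intervals, \(N\) is a martingale. This shows \(P \in \cR(z)\).

Finally, \(h(z,x_k) \geq E[e^{-R_k}] \to 1\), and \(h(z,\cdot)\) is nonincreasing on \([z,\infty)\).
\end{proof}

\begin{lemma} \label{lem: drift}
If \(b^*(z) > 0\), then \(h(x,y) \to 1\) as \(x,y \to z\) with \(x \leq y\). If \(b_*(z) > 0\), the same holds for \(g\), and \(\sup_{P \in \cR(I)} E^P[\rho_I] \to 0\) as the open interval \(I \ni z\) shrinks to \(z\).
\end{lemma}
\begin{proof}
Choose \(f \in F\) and \(c, \eta, k > 0\) such that \(b(f,\cdot) \geq c\) and \(k a^* \leq c\) on \([z-\eta,z+\eta]\). Put \(\phi(v) := e^{-kv}\) and \(l := z - \eta\). For \(l < x < y < z+\eta\), let \(\rho := \rho_{(l,y)}\) and let \(P \in \cR(x)\) have the constant control \(f\). Before \(\rho\), the drift of \(\phi(X)\) is at most \(-kc\,\phi(z+\eta)/2\). Hence,
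\[
\tfrac12 k c \, \phi(z+\eta) E^P[\rho] + (\phi(l) - \phi(y)) P(X_\rho = l) \leq \phi(x) - \phi(y).
\]
It follows that \(1 - E^P[e^{-\tau_y}] \leq E^P[\rho] + P(X_\rho = l) \to 0\) as \(x,y \to z\).

If \(b_*(z) > 0\), we can arrange that \(b_* \geq c\) on \([z-\eta,z+\eta]\), and then the estimate holds for every \(P \in \cR(x)\). Moreover, for \(I \subset [z-\eta,z+\eta]\) and \(P \in \cR(I)\), optional stopping bounds \(c E^P[\rho_I]\) by the length of \(I\).
\end{proof}

A point \(z \notin U \cup S\) is called a \emph{shunt} if \(b_*(z) b^*(z) > 0\), and a \emph{two-way point} if \(b_*(z) < 0 < b^*(z)\). By Lemma~\ref{lem: drift}, a two-way point is \(\sigma\)-accessible and a \(\sigma\)-entrance for both signs \(\sigma\).

\begin{lemma} \label{lem: holding}
\quad
\begin{enumerate}
\item[\textup{(a)}] If there are \(y > z\) and \(t, c > 0\) with \(P(\rho_{(z,y)} \leq t) \geq c\) for all \(P \in \cR((z,y))\), then \(z\) is not \(+\)-holding.
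\item[\textup{(b)}] If \(z\) is \(+\)-holding, then \(\sup_{P \in \cR(x)} P(\tau_y > t) \to 1\) as \(x \searrow z\), for all \(y > z\) and \(t > 0\).
\item[\textup{(c)}] If \(z\) is neither \(+\)-holding nor a \(+\)-entrance, then \(g(x,z) \to 1\) as \(x \searrow z\).
\end{enumerate}
\end{lemma}
\begin{proof}
(a). By (F2), \(P(\rho_{(z,y)} > nt) \leq (1-c)^n\) for all \(n\). So \(E^P[\rho_{(z,y)}] \leq t/c\).

(b). By \eqref{eq: mult}, \(g(x,y)\) decreases to some \(c \geq 0\) as \(x \searrow z\). Then \(P(\tau_y \leq s) \geq c - e^{-s}\) for all \(P \in \cR((z,y))\) and \(s > 0\), so (a) forces \(c = 0\). Now use \(P(\tau_y \leq t) \leq e^t E^P[e^{-\tau_y}]\).

(c). Choose \(y > z\) and \(M > 0\) with \(E^P[\rho_{(z,y)}] \leq M\) for all \(P \in \cR((z,y))\). For \(x \in (z,y)\) and \(P \in \cR(x)\), we have \(P(\tau_z \leq 2M) \geq 1/2 - e^{2M} h(x,y)\). By Lemma~\ref{lem: entrance}, \(g(x,z) > 0\) for \(x\) close to \(z\), and Lemma~\ref{lem: access} applies.
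\end{proof}

\subsection{From Hitting Times to the Semigroup}
For \(0 < \delta \leq t\), define
\[
w_\delta(t,y) := \sup_{0 \leq s \leq \delta} |u(t-s,y) - u(t,y)|.
\]

\begin{lemma} \label{lem: transfer}
For all \(x,y \in \bR\) and \(0 < \delta \leq t\),
\[
u(t,y) - u(t,x) \leq w_\delta(t,y) + \frac{1 - h(x,y)}{1 - e^{-\delta}}, \qquad |u(t,y) - u(t,x)| \leq w_\delta(t,y) + \frac{1 - g(x,y)}{1 - e^{-\delta}}.
\]
\end{lemma}
\begin{proof}
Let \(\tau := \tau_y \wedge \delta\). For every \(P \in \cR(x)\),
\[
\big| E^P[u(t-\tau,X_\tau)] - u(t,y) \big| \leq w_\delta(t,y) + P(\tau_y > \delta) \leq w_\delta(t,y) + \frac{1 - E^P[e^{-\tau_y}]}{1 - e^{-\delta}}.
\]
Both inequalities follow from \eqref{eq: DPP}.
\end{proof}

For \(z \in S\), compactness of \(F\) gives \((0,0) \in \Theta(z)\). Thus, the constant path at \(z\) is admissible, and \(u(\cdot,z)\) is nondecreasing by \eqref{eq: DPP}.

\begin{lemma} \label{lem: usc}
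Suppose that \(z \in S\) is not a \(+\)-entrance and that \(\psi\) is upper semicontinuous. Then \(\limsup_{x \searrow z} u(t,x) \leq u(t,z)\).
\end{lemma}
\begin{proof}
For \(z < x < y\), \eqref{eq: DPP} with \(\tau = \rho_{(z,y)} \wedge t\) gives
\[
u(t,x) \leq e^t h(x,y) + \max\Big\{ u(t,z), \ \sup_{[z,y]} \psi \Big\}.
\]
Let \(x \searrow z\) and use Lemma~\ref{lem: entrance}. Then let \(y \searrow z\) and use \(\psi(z) = u(0,z) \leq u(t,z)\).
\end{proof}

\section{Proof of Theorem~\ref{thm: main}} \label{sec: proof main}
The set \(U\) is open and \(a^*\) is continuous. By Theorem~\ref{thm: modulus}~(i), for \(t > 0\), the function \(u(t,\cdot)\) is continuous at every point of \(U\), uniformly in \(\psi\). So in all sufficiency proofs we only consider points \(z \notin U\). By symmetry, it is enough to prove continuity from the right.

\subsection{The \(C_b\)--Feller Property: Proof of Part (i)}
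\emph{(d) \(\Rightarrow\) (a).} Every function in \(C_b\) is a locally uniform limit of uniformly bounded Lipschitz functions. By tightness, we may therefore assume that \(\psi\) is Lipschitz continuous. Fix \(t > 0\) and \(z \notin U\). By (F1),
\[
|u(s,x) - u(s',x)| \leq C|s-s'|^{1/2}, \quad s,s' \in [0,t], \ |x - z| \leq 1.
\]
Let \(x_n, y_n \to z\). For \(s \geq \delta\) we apply Lemma~\ref{lem: transfer}, and for \(s < \delta\) we use the bound \(|u(s,y_n) - u(s,x_n)| \leq 2C\delta^{1/2} + |\psi(y_n) - \psi(x_n)|\). As \(\delta\) is arbitrary, we obtain
\begin{align}
h(x_n,y_n) \to 1 \quad &\Longrightarrow \quad \limsup_{n \to \infty} \, \sup_{s \leq t} \big( u(s,y_n) - u(s,x_n) \big) \leq 0, \label{eq: h transfer} \\
g(x_n,y_n) \to 1 \quad &\Longrightarrow \quad \lim_{n \to \infty} \big( u(t,y_n) - u(t,x_n) \big) = 0. \label{eq: g transfer}
\end{align}
In view of Lemma~\ref{lem: drift}, continuity of \(u(t,\cdot)\) follows from \eqref{eq: g transfer} at shunts, and from \eqref{eq: h transfer}, used in both directions, at two-way points.

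Let \(z \in S\). The inequality \(\limsup_{x \searrow z} u(t,x) \leq u(t,z)\) follows from Lemma~\ref{lem: entrance} and \eqref{eq: h transfer} if \(z\) is a \(+\)-entrance, and from Lemma~\ref{lem: usc} otherwise. It remains to prove
\begin{equation} \label{eq: lsc}
\liminf_{x \searrow z} u(t,x) \geq u(t,z).
\end{equation}
If \(z\) is \(+\)-accessible, this follows from Lemma~\ref{lem: access} and \eqref{eq: h transfer}. Assume that it is not. By (d), \(z\) is \(+\)-holding and \(X \geq z\) under all laws in \(\cR(z)\). Fix \(y > z\). As \(z\) cannot be hit from the right, Lemma~\ref{lem: holding}~(b) gives laws \(P_x \in \cR(x)\) with \(P_x(\rho_{(z,y)} > t) \to 1\) as \(x \searrow z\). Using \eqref{eq: DPP} with \(\tau = t - s\), we obtain
\begin{equation} \label{eq: wait}
\liminf_{x \searrow z} u(t,x) \geq \sup_{s \leq t} \, \inf_{v \in (z,y)} u(s,v).
\end{equation}
If \(z\) is not a \(+\)-entrance, then \(X \equiv z\) under all laws in \(\cR(z)\). So \(u(t,z) = \psi(z)\), and \eqref{eq: lsc} follows with \(s = 0\) and \(y \searrow z\).

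If \(z\) is a \(+\)-entrance, then \(\inf_{v \in (z,y)} h(v,y) \geq h(z,y) \to 1\) as \(y \searrow z\). By \eqref{eq: h transfer}, the right side of \eqref{eq: wait} is at least \(\sup_{s \leq t} u(s,y) - o(1)\) as \(y \searrow z\). On the other hand, \eqref{eq: DPP} with \(\tau = \tau_y \wedge t\) shows that
\[
u(t,z) \leq \max\Big\{ \sup_{s \leq t} u(s,y), \ \sup_{[z,y]} \psi \Big\} \leq \sup_{s \leq t} u(s,y) + o(1).
\]
This proves \eqref{eq: lsc}.

\smallskip
\emph{(a) \(\Rightarrow\) (c).} First, let \(\xi = \phi(X_{t_1}, \dots, X_{t_n})\), where \(t_1 < \dots < t_n\) and \(\phi\) is bounded and continuous. For \(n \geq 2\), (F4) gives \(\cE^x(\xi) = \cE^x(\tilde\phi(X_{t_1}, \dots, X_{t_{n-1}}))\) with
\[
\tilde\phi(x_1, \dots, x_{n-1}) := T_{t_n - t_{n-1}}\big( \phi(x_1, \dots, x_{n-1}, \cdot\,) \big)(x_{n-1}).
\]
The function \(\tilde\phi\) is continuous by (a), tightness and the uniform continuity of \(\phi\) on compact sets. By induction, \(x \mapsto \cE^x(\xi)\) is continuous.

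For general \(\xi\), let \(\pi_k(\omega)\) interpolate \(\omega\) linearly at the times \(j/k\), \(0 \leq j \leq k^2\), and be constant after time \(k\). Then \(\xi \circ \pi_k \to \xi\) boundedly and uniformly on compact subsets of \(\Omega\). By tightness, \(\cE^x(\xi \circ \pi_k) \to \cE^x(\xi)\) locally uniformly in \(x\).

\smallskip
\emph{(c) \(\Rightarrow\) (d).} Suppose that \(z \in S\) is not \(+\)-accessible, and take \(t, \eps > 0\). The functional \(\xi := 1 \wedge \sup_{s \leq t} (z - X_s)^+\) satisfies \(\cE^x(\xi) = 0\) for \(x > z\), and hence for \(x = z\). So \(z\) is not a \((-)\)-entrance. The functional \(\xi' := (1 - \sup_{s \leq t} |X_s - z|/\eps)^+\) satisfies \(\cE^z(\xi') = 1\). So there are \(x \in (z,z+\eps)\) and \(P \in \cR(x)\) with \(P(\rho_{(z,z+\eps)} > t) \geq E^P[\xi'] \geq 1/2\). As \(t\) and \(\eps\) are arbitrary, \(z\) is \(+\)-holding.

\smallskip
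\emph{(a) \(\Leftrightarrow\) (b).} Cutting off \(\psi\) and using tightness shows that (b) implies (a). For the converse we use the Lyapunov function \(\phi(x) := 1/(1+x^2)\), as in \cite{CN24}. The growth bound gives \(G\phi \leq C\phi\). Hence, \(P(|X_t| \leq M) \leq e^{Ct} \phi(x)/\phi(M)\) for all \(P \in \cR(x)\) and \(M > 0\). So \(T_t\) maps \(C_0\) to functions that vanish at infinity.

\smallskip
\emph{(c) \(\Rightarrow\) (e) \(\Rightarrow\) (a) under Condition~\ref{cond: convex}.} The sets \(\cR(x)\) are convex by \cite[Lemma~5.8]{CN24}. If (e) fails, there are \(x_n \to x\), \(P \in \cR(x)\), \(\eps > 0\) and a bounded continuous \(\xi \colon \Omega \to \bR^k\) such that the convex sets \(\{E^Q[\xi] \colon Q \in \cR(x_n)\}\) do not meet the open \(\eps\)-ball around \(E^P[\xi]\). By separation, there are unit vectors \(e_n\) with \(\cE^{x_n}(\langle e_n, \xi \rangle) \leq \langle e_n, E^P[\xi] \rangle - \eps\). For a limit point \(e\) of \((e_n)\), (c) yields \(\cE^x(\langle e,\xi \rangle) \leq E^P[\langle e,\xi \rangle] - \eps\), a contradiction. Finally, for \(\psi \in C_b\), (e) implies that \(T_t(\psi)\) is lower semicontinuous, and it is upper semicontinuous by \cite[Theorem~2.19~(i)]{CN24}. \qed

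\subsection{Regularity in Time}
For discontinuous \(\psi\), moment bounds no longer control \(w_\delta\). The next lemma takes their place. For \(z \notin U\), we define a set \(H(z)\) as follows. If \(z\) is a shunt, then \(H(z) := \bR\). Otherwise, \(H(z)\) is the union of \(\{z\}\) and those half-lines \(I^\sigma_\infty(z)\) for which \(z\) is a \(\sigma\)-entrance.

\begin{lemma} \label{lem: time}
Suppose that \(U\) is dense and that every singular point is \(\sigma\)-accessible for both signs \(\sigma\). Let \(z \notin U\) and \(t, \eps > 0\). There are \(\delta \in (0,t)\) and \(\eta > 0\), independent of \(\psi\), such that \(w_\delta(t,x) \leq \eps\) for all \(x \in H(z)\) with \(|x - z| < \eta\).
\end{lemma}
\begin{proof}
\emph{Step 1: Shunts.} By Lemma~\ref{lem: drift}, there is an interval \(I \ni z\), open and with endpoints in \(U\), such that \(P(\rho_I > t/2) \leq \eps/2\) for all \(P \in \cR(I)\). Apply \eqref{eq: DPP} with \(\tau = \rho_I \wedge (t/2)\) to the horizons \(t\) and \(t - s\), and use Theorem~\ref{thm: modulus}~(i) at the two endpoints. For \(x \in I\) and \(\delta \leq t/4\), this gives \(w_\delta(t,x) \leq \eps/2 + C\delta^{1/2}\), which suffices.

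In the remaining steps, \(z\) is singular or a two-way point. In both cases it is accessible from both sides. If \(H(z) = \{z\}\), then \(u(\cdot,z)\) is constant and there is nothing to prove, so we exclude this case.

\smallskip
\emph{Step 2: Sweeping a small interval.} Fix an integer \(N \geq 6/\eps\) and put \(\Delta := t/(4N)\). We choose an interval \(J = [l,r]\) as follows. If \(z\) is a \(+\)-entrance, then \(r\) is a point of \(U \cap (z,z+1)\), and otherwise \(r := z\). The point \(l\) is chosen in the same way on the left. Then \(l < r\), and \(J\) is a neighborhood of \(z\) relative to \(H(z)\).

By the Lemmata~\ref{lem: access} and \ref{lem: entrance} and by \eqref{eq: mult}, \(\inf_{x,y \in J} h(x,y) \to 1\) as \(J\) shrinks. In view of (F3), we can fix \(J\) so small that, for every \(y \in J\), there is a law \(Q_y \in \cR(y)\) under which the path visits \(l\), then \(r\), and then \(l\) again before time \(\Delta\), with probability at least \(1 - 1/N\).

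A path that has visited both endpoints has moved at least \((r-l)/2\) away from its starting point. So \eqref{eq: displacement} shows that, for all sufficiently small \(\delta \in (0,\Delta)\) and all \(y \in J\),
\begin{equation} \label{eq: sweep}
Q_y\big( \text{the path visits both } l \text{ and } r \text{ during } [\delta,\Delta] \big) \geq 1 - 2/N.
\end{equation}

\emph{Step 3: Catching a path that stays in \(J\).} Let \(\rho\) be the first hitting time of the set \(\{l,r\} \setminus \{z\} \subset U\). By \eqref{eq: mult}, an admissible process cannot cross \(z\) toward a side to which \(z\) is not an entrance. Hence, \(X\) stays in \(J\) until \(\rho\) under all laws in \(\cR(J)\). We claim that
\begin{equation} \label{eq: catch}
E^P[\psi(X_s)] \leq u(s',y) + P(\rho \leq 2\Delta) + 2/N
\end{equation}
for all \(y \in J\), \(P \in \cR(y)\) and \(s,s' \geq \Delta\) with \(|s - s'| \leq \delta\).

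Indeed, suppose that \(X\) stays in \(J\) during \([0,2\Delta]\) and that \(Y\) visits both endpoints during \([\delta,\Delta]\). By the intermediate value theorem, \(X_{v+s-s'} = Y_v\) for some \(v \in [\delta,\Delta]\). With \(m = s \wedge s'\), we have \([\delta,\Delta] \subset [s' - m, s']\). So \(\mu \leq m\) in Lemma~\ref{lem: coupling}, applied with the horizons \(s,s'\) and the laws \(P, Q_y\). This and \eqref{eq: sweep} prove \eqref{eq: catch}.

\smallskip
\emph{Step 4: Conclusion.} Let \(x \in J\), \(P \in \cR(x)\) and \(t',t'' \in [t-\delta,t]\). One of the \(N\) times \(v \in \{0, 2\Delta, \dots, 2(N-1)\Delta\}\) satisfies
\[
P(v < \rho \leq v + 2\Delta) \leq 1/N.
\]
Put \(\tau := \rho \wedge v\), and note that \(t' - \tau\) and \(t'' - \tau\) lie in \([t/2,t]\). On \(\{\rho \leq v\}\), the point \(X_\tau\) is an endpoint of \(J\) that lies in \(U\). There, \eqref{eq: cond} and Theorem~\ref{thm: modulus}~(i) give
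\[
E^P[\psi(X_{t'}) \mid \cF_\tau] \leq u(t'' - \tau, X_\tau) + C\delta^{1/2},
\]
where \(C\) depends on \(J\) and \(t\), but not on \(\delta\), \(P\) or \(\psi\). On \(\{\rho > v\}\), (F2) and \eqref{eq: catch} give
\[
E^P[\psi(X_{t'}) \mid \cF_\tau] \leq u(t'' - \tau, X_\tau) + P(\rho \leq v + 2\Delta \mid \cF_\tau) + 2/N.
\]
Taking expectations and using \eqref{eq: DPP}, we obtain \(E^P[\psi(X_{t'})] \leq u(t'',x) + C\delta^{1/2} + 3/N\). As \(P\), \(t'\) and \(t''\) were arbitrary, \(w_\delta(t,x) \leq C\delta^{1/2} + \eps/2\). It remains to take \(\delta\) small.
\end{proof}

\subsection{The strong Feller Properties: Proof of Parts (ii) and (iii)}
\emph{Sufficiency.} Assume the conditions in (ii), and fix \(t > 0\) and \(z \notin U\). The Lemmata~\ref{lem: transfer} and \ref{lem: time} yield the following implications, in which \(x \searrow z\) and the error terms are uniform in \(\psi\):
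\begin{align}
h(x,z) \to 1 \quad &\Longrightarrow \quad u(t,x) \geq u(t,z) - o(1), \label{eq: A} \\
h(z,x) \to 1 \quad &\Longrightarrow \quad u(t,x) \leq u(t,z) + o(1), \label{eq: B} \\
g(x,z) \to 1 \ \text{ or } \ g(z,x) \to 1 \quad &\Longrightarrow \quad u(t,x) = u(t,z) + o(1). \label{eq: C}
\end{align}
Here we use that \(h(z,x) \to 1\) or \(g(z,x) \to 1\) implies \((z,\infty) \subset H(z)\).

If \(z\) is a shunt, then \eqref{eq: C} applies by Lemma~\ref{lem: drift}. Otherwise, \(z\) is \(+\)-accessible and \eqref{eq: A} applies by Lemma~\ref{lem: access}. If \(z\) is also a \(+\)-entrance, then \eqref{eq: B} applies by Lemma~\ref{lem: entrance}.

What remains is the upper bound at a singular point that is not a \(+\)-entrance. For upper semicontinuous \(\psi\), it is given by Lemma~\ref{lem: usc}. This proves sufficiency in (ii). Under the conditions in (iii), such a point is not \(+\)-holding, and \eqref{eq: C} applies by Lemma~\ref{lem: holding}~(c). This proves sufficiency in (iii), together with the equicontinuity.

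\smallskip
\emph{Necessity in (ii).} Assume the strong \(\usc_b\)--Feller property. For \(z \in S\) and \(\psi = \1_{\{z\}}\), we have \(u(1,z) = 1\). So \(u(1,\cdot) > 0\) near \(z\), and \(z\) is accessible from both sides.

Suppose that \(U\) is not dense, so that \(a^* = 0\) on some interval \([z - 2\eta, z + 2\eta]\) with \(\eta > 0\). Let \(M\) bound \(|b|\) there, take \(t > 0\) with \(Mt < \eta\), and let \(\psi := \1_{[z,\infty)}\). For \(|x - z| \leq \eta\) and \(P \in \cR(x)\), almost every path \(\omega\) is \(M\)-Lipschitz on \([0,t]\) and satisfies \((\omega'(s),0) \in \Theta(\omega(s))\) for a.e. \(s \leq t\). In particular, \(u(t,z-\eta) = 0\) and \(u(t,z+\eta) = 1\). If \(u(t,x) > 0\), then one such path satisfies \(\omega(t) \geq z\). By (F3), some law in \(\cR(x)\) follows this path until time \(t\) with probability one, and so \(u(t,x) = 1\). Thus, \(u(t,\cdot)\) maps \([z-\eta,z+\eta]\) onto \(\{0,1\}\), which contradicts its continuity.

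\smallskip
\emph{Necessity in (iii).} The strong Feller property implies the conditions in (ii). Suppose that \(z \in S\) is not a \(+\)-entrance, and let \(\psi := \1_{(z,\infty)}\). Then \(u(1,z) = 0\), so \(u(1,\cdot) \leq 1/2\) on some interval \((z,y)\). Hence, \(P(\rho_{(z,y)} \leq 1) \geq 1/2\) for all \(P \in \cR((z,y))\). By Lemma~\ref{lem: holding}~(a), \(z\) is not \(+\)-holding. \qed

\section{Analytic Tests: Proof of Theorem~\ref{thm: tests}} \label{sec: proof tests}
In this section, the Conditions~\ref{cond: cont} and \ref{cond: convex} hold. We use \cite[Proposition~3.9]{CN24}, which states that under these conditions \(\cR(K)\) is weakly compact for every compact \(K \subset \bR\).

\subsection{Smooth Supersolutions}
The proof of the next lemma follows the idea of shaking the coefficients from \cite{Krylov}. Compactness replaces the usual Lipschitz estimates.

\begin{lemma} \label{lem: smooth}
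Let \(O\) be an open interval. Let \(\xi \colon \Omega \to \bR\) be bounded and upper semicontinuous, and suppose that \(\xi(\omega) \geq e^{-s} \xi(\theta_s \omega)\) whenever \(\omega([0,s]) \subset O\). There are functions \(\phi_\eps \in C^\infty(\bR)\), \(\eps > 0\), such that
\begin{enumerate}
\item[\textup{(a)}] \(\cE^x(\xi) \leq \phi_\eps(x) \leq \sup \xi\) for all \(x \in \bR\);
\item[\textup{(b)}] \(G\phi_\eps(x) \leq \phi_\eps(x)\) whenever \([x - 3\eps, x + 3\eps] \subset O\);
\item[\textup{(c)}] \(\limsup_{\eps \searrow 0} \max_K \phi_\eps \leq \sup_{x \in K} \cE^x(\xi)\) for every compact set \(K\).
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(\Theta^\eps(x)\) be the convex hull of \(\bigcup_{|c| \leq 2\eps} \Theta(x+c)\). By Carath\'eodory's theorem, it is parameterized continuously by the product of \((F \times [-2\eps,2\eps])^3\) and a simplex. So it satisfies all our assumptions. Let \(\cR^\eps\) be the corresponding sets of laws, and define
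\[
\xi^\eps(\omega) := \max_{|c| \leq \eps} \xi(\omega + c), \qquad v_\eps(x) := \sup_{P \in \cR^\eps(x)} E^P[\xi^\eps], \qquad \phi_\eps(x) := \int v_\eps(x+c) \chi_\eps(c) dc,
\]
where \(\chi_\eps\) is a smooth probability density supported in \([-\eps,\eps]\). The functional \(\xi^\eps\) is upper semicontinuous, and by compactness so is \(v_\eps\).

(a). If \(P \in \cR(x)\) and \(|c| \leq \eps\), then the law of \(X + c\) belongs to \(\cR^\eps(x+c)\). Hence, \(v_\eps(x+c) \geq \cE^x(\xi)\).

(b). Fix \((\beta,\alpha) \in \Theta(x)\), put \(Z_s := \beta s + \sqrt\alpha W_s\), and let \(\rho\) be the exit time of \(Z\) from \((-\eps,\eps)\). For \(|c| \leq \eps\), the process \(x + c + Z\) stays in \([x-2\eps,x+2\eps]\) until \(\rho\), and \((\beta,\alpha) \in \Theta^\eps\) on this interval. By (F3), its law agrees until \(\rho\) with a law in \(\cR^\eps(x+c)\). Moreover, \(\xi^\eps(\omega) \geq e^{-s} \xi^\eps(\theta_s \omega)\) if \(\omega([0,s])\) lies in this interval. Thus, (F4) gives
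\[
v_\eps(x+c) \geq E\big[ e^{-(\rho \wedge \delta)} v_\eps(x + c + Z_{\rho \wedge \delta}) \big], \quad \delta > 0.
\]
Integration against \(\chi_\eps\) yields \(\phi_\eps(x) \geq E[e^{-(\rho \wedge \delta)} \phi_\eps(x + Z_{\rho \wedge \delta})]\). Applying It\^o's formula, dividing by \(\delta\) and letting \(\delta \searrow 0\), we get \(\beta \phi_\eps'(x) + \frac12 \alpha \phi_\eps''(x) \leq \phi_\eps(x)\).

(c). By continuity and convexity, \(\Theta^\eps(x)\) decreases to \(\Theta(x)\) as \(\eps \searrow 0\). So the compact sets \(\cR^\eps(K + [-\eps,\eps])\) decrease to \(\cR(K)\). The upper semicontinuous maps \(P \mapsto E^P[\xi^\eps]\) decrease to \(P \mapsto E^P[\xi]\). Therefore, their maxima over these sets decrease to \(\sup_{x \in K} \cE^x(\xi)\). These maxima dominate \(\max_K \phi_\eps\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm: tests}}
\emph{Step 1: The upper bound in \eqref{eq: duality}.} By symmetry, we only treat the first identity. Let \(q \in \cQ\), let \(q_n\) be mollifications that converge to \(q\), and put \(\phi_n := \exp(\int_x^\cdot q_n(v) dv)\). Fix \(R > |x| \vee |y|\). On compact sets, \(b\), \(a\) and \(q\) are uniformly continuous and \(q'\) is essentially bounded. Averaging the Riccati inequality therefore gives \(G\phi_n \leq (1 + \eps_n) \phi_n\) on \([-R,R]\) with \(\eps_n \to 0\). By It\^o's formula,
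\[
E^P\big[ e^{-(1+\eps_n)\tau_y} \1_{\{\tau_y < \rho_{(-R,R)}\}} \big] \, \phi_n(y) \leq 1, \quad P \in \cR(x).
\]
Letting \(n \to \infty\) and then \(R \to \infty\), we get \(h(x,y) \leq \exp(-\int_x^y q)\). The set \(\cQ\) is closed under pointwise maxima. By Lindel\"of's theorem, \(p^+\) is therefore the limit of an increasing sequence of nonnegative elements of \(\cQ\). Monotone convergence gives \(h(x,y) \leq \exp(-\int_x^y p^+)\).

\smallskip
\emph{Step 2: The lower bound.} Lemma~\ref{lem: smooth} applies to \(O = \bR\) and \(\xi = e^{-\tau_y}\), because \(\tau_y\) is lower semicontinuous and \(\tau_y \leq s + \tau_y \circ \theta_s\). We have \(\phi_\eps \geq 0\), \(\phi_\eps(y) = 1\) and \(G(\phi_\eps + \eps) \leq \phi_\eps + \eps\). So the derivative of \(\log(\phi_\eps + \eps)\) belongs to \(\cQ\), and
\[
\exp\Big( - \int_x^y p^+(v) dv \Big) \leq \limsup_{\eps \searrow 0} \frac{\phi_\eps(x) + \eps}{1 + \eps} \leq h(x,y).
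\]
This proves \eqref{eq: duality}, and (a) and (b) follow immediately.

\smallskip
\emph{Step 3: Part (c).} Suppose that the functions in (c) exist for \(I = I^\sigma_\eps(z)\). By It\^o's formula, the expected exit time from the interior of any compact subinterval of \(I\) is at most \(2M\). Exhausting \(I\), we get \(E^P[\rho_I] \leq 2M\) for all \(P \in \cR(I)\).

Conversely, suppose that \(E^P[\rho_I] \leq M_0\) for all \(P \in \cR(I)\). Given a compact set \(K \subset I\), choose an open interval \(O \supset K\) with \(\overline O \subset I\). The time \(\rho := \inf\{s \geq 0 \colon X_s \notin \overline O\}\) is upper semicontinuous on \(\Omega\), and \(\rho = s + \rho \circ \theta_s\) for paths that stay in \(O\) until time \(s\). So Lemma~\ref{lem: smooth} applies to \(\xi := -e^{-\rho}\). As \(\rho \leq \rho_I\), Jensen's inequality gives \(\cE^x(\xi) \leq -e^{-M_0}\) for \(x \in K\). The lemma provides a smooth \(\phi\) with \(-1 \leq \phi \leq 0\) and \(G\phi \leq \phi \leq -e^{-M_0}/2\) on \(K\). The function \(2e^{M_0}\phi\) has the required properties with \(M = 2e^{M_0}\). \qed

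\section{Proofs of the Corollaries and Examples} \label{sec: proof cor}

\subsection{Proof of Corollary~\ref{cor: drift}}
We verify (d) in Theorem~\ref{thm: main}~(i). Suppose that \(z \in S\) is not \(+\)-accessible. The hypothesis and the growth bound give a constant \(C\) with \(|b(f,x) - b(f,z)| \leq C|x-z|\) on \(F \times \bR\). The mirror image of Lemma~\ref{lem: drift} shows that \(b_*(z) \geq 0\). As \(z \in S\), this means \(b_*(z) = 0\).

Take \(f\) with \(b(f,z) = 0\), let \(z < x < y\), and let \(P \in \cR(x)\) have the constant control \(f\). Then \(X > z\), and \(e^{-Cs}(X_s - z)\) is a supermartingale. Thus, \(P(\rho_{(z,y)} \leq t) \leq e^{Ct}(x-z)/(y-z)\) for all \(t\). Letting \(x \searrow z\) shows that \(z\) is \(+\)-holding.

Next, let \(P \in \cR(z)\) and consider the \((\cF_{t+})\)-stopping time \(\rho := \inf\{s \geq 0 \colon X_s > z\}\). By (F2) at rational times, \(X > z\) on \((\rho,\infty)\) a.s. The process \(N := z - X_{\cdot \wedge \rho}\) is nonnegative and starts in zero. Its drift is at most \(CN\), since \(b(f,x) \geq -C|x-z|\) for all \(f\). So \(e^{-Cs} N_s\) is a nonnegative supermartingale, and \(N = 0\). Hence, \(X \geq z\), and \(z\) is not a \((-)\)-entrance. \qed

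\subsection{Proof of Corollary~\ref{cor: no drift}}
Here, \(S = \bR \setminus U\). The integral condition holds automatically for \(z \in U\), and if it holds for all \(z\), then \(U\) is dense. By Theorem~\ref{thm: main}~(ii) and symmetry, it suffices to show that \(z\) is \(+\)-accessible if and only if
\[
\Lambda(y) := \int_z^y \frac{v - z}{a^*(v)} \, dv < \infty \quad \text{for some } y > z.
\]

Suppose that \(\Lambda(y) < \infty\). We use the time change of Engelbert and Schmidt, see \cite[Section~5.5]{KS}. Let \(W\) be a Brownian motion that starts in \(x \in (z,y)\), and let \(\rho\) be its exit time from \((z,y)\). The Green function of this interval is at most \(2(v-z)\). So \(A := \int_0^{\cdot \wedge \rho} ds/a^*(W_s)\) satisfies \(E[A_\rho] \leq 2\Lambda(y) < \infty\). Up to time \(A_\rho\), the process \(Y := W_{A^{-1}}\) is a martingale with quadratic variation \(\int_0^\cdot a^*(Y_s) ds\), and it ends in \(z\) with positive probability. As \((0,a^*) \in \Theta\), (F3) shows that \(z\) is \(+\)-accessible.

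Suppose that \(\Lambda(y) = \infty\) for all \(y > z\). Fix \(y > z\), let \(k\) be continuous with compact support in \((z,y)\) and \(0 \leq k \leq 1/a^*\), and define
\begin{equation} \label{eq: test function}
\phi(x) := 1 + 2 \int (v - x)^+ k(v) dv.
\end{equation}
Then \(G\phi = a^* k \leq 1 \leq \phi\), so \(e^{-s}\phi(X_s)\) is a supermartingale under all admissible laws. This gives \(h(y,z) \leq \phi(y)/\phi(z) = 1/\phi(z)\). Letting \(k\) increase to \(1/a^*\) on \((z,y)\), we obtain \(h(y,z) = 0\). \qed

\subsection{Details for Example~\ref{ex}}
(a). The first two claims follow from the two corollaries. We have \(S = \{0\}\), and \(0\) is holding on both sides because all constant paths are admissible. By Theorem~\ref{thm: main}~(iii), it remains to show that \(0\) is an entrance to both sides exactly for \(\gamma < 1\). If \(\gamma < 1\), then \(1/a^*\) is integrable on \((-1,1)\), and the time change above can be started in \(0\). If \(\gamma \geq 1\), use \eqref{eq: test function} with \(z = 0\) and with \((x-v)^+\) in place of \((v-x)^+\). Then \(h(0,y) \leq 1/\phi(y)\), and \(\phi(y)\) can be made arbitrarily large.

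(b). Paths are nondecreasing, so no point is \(+\)-accessible or a \((-)\)-entrance. Every point is \((-)\)-accessible, because \(|x|^{-1/2}\) is locally integrable. If \(c = 0\), every point is \(+\)-holding. If \(c > 0\), every path leaves \((0,\eps)\) by time \(2\sqrt\eps/c\), so the singular point \(0\) is not \(+\)-holding. Now apply Theorem~\ref{thm: main}~(i).

(c). Here \(S = \emptyset\), and Theorem~\ref{thm: main} applies directly.

\end{document}
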